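# Exact Composition Asymptotics for Information Leakage Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary who sees $n$ conditionally independent outputs of a channel eventually learns its input. Taylor, Vippathalla and Coon showed that, for leakage metrics obeying a Lipschitz-type condition, the gap to full disclosure has exponent $C$, the minimum Chernoff information. We remove that condition. For every convex global metric and every finite channel we determine the gap up to a polynomial factor, and we characterise the metrics whose exponent is always $C$. We then determine the gap up to a factor $1+o(1)$, again on every finite channel. This holds for all semialgebraic metrics, including g-leakage with finitely many guesses, and for Shannon, Sibson and Arimoto information of every positive order. The gap has the form $\kappa_n n^{\beta}e^{-nR}$, with formulas for $R$, $\beta$ and the bounded factor $\kappa_n$. For pointwise leakage we disprove and correct a suggested extension of the Chernoff rate, and we find the leading constant on channels without zero entries.

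## I. Introduction

Suppose that a private variable $X$ is released repeatedly through a noisy channel. Its leakage approaches the value it would have if $X$ were published. A composition theorem describes how quickly this happens.

For the posterior entropy, Kanaya and Han [2] showed that the exponent is the minimum Chernoff information $C$ between rows of the channel. Rameshwar and Weinberger [3] bound the correction to within a polynomial factor. Wu et al. [4] obtained the same exponent for Sibson and Arimoto information of order at least one. Taylor, Vippathalla and Coon [1] extended it to an axiomatic family of pointwise and global metrics, under a two-sided growth condition near the vertices of the simplex.

That theorem gives only a one-sided bound for g-leakage. Park and Lee [5], building on [6], have since found the exponent of every decision problem with finitely many actions, which covers g-leakage with finitely many guesses. They name general information measures as a direction for further work.

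Results finer than the exponent are known in special cases. A factor $n^{-1/2}$ appears in binary testing [7], and in the work of Moscarini and Smith [8] on finite-action problems governed by a hardest pair of states. For Gaussian channels at high signal-to-noise ratio, the equivocation is asymptotically $\pi$ times the error probability [9].

This paper makes four contributions.

1. We find the gap of every convex global metric up to a polynomial factor (Theorem 3). We also give a necessary and sufficient condition for its exponent to be $C$ on all channels (Corollary 1).
2. Our main result, Theorem 4, gives the gap up to a factor $1+o(1)$ for a class containing all semialgebraic metrics and all Sibson and Arimoto informations. Channels may have zeros, ties and lattice structure. On finite alphabets this sharpens the exponent of [5] to an asymptotic equivalent, and it allows infinitely many actions.
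3. On channels without zeros, we find the coefficient of $n^{-1/2}e^{-nC}$ for every global metric covered by [1], and for every continuous pointwise one (Theorems 5 and 2).
4. The discussion in [1] suggests that a metric with Hölder exponent $\rho$ at the vertices should have rate $\rho C$. We show that this fails for every $\rho\ne1$ on every channel without zeros, and we give the correct rate (Theorem 1).

Several tools are borrowed. Concave uncertainty functions go back to DeGroot [10]. Tilting to a dominant distribution is the method of Bahadur and Ranga Rao [11] and Ney [12]. Lemma 4 is a variant of Stone's local limit theorem [13]. The piecewise linear behaviour of semialgebraic functions on a logarithmic scale is a basic idea of tropical geometry [14].

### A. Notation

The alphabets $\mathcal X$ and $\mathcal Y$ are finite, and $m=|\mathcal X|\ge2$. The prior $Q=(q_x)$ has full support. The rows $W_x=Q_{Y|X=x}$ are distinct, and the channel is *positive* if it has no zero entry. We write $\Pi_n$ for the posterior given $Y^n$. Logarithms are natural.

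Distributions on $\mathcal X$ are written $P=(p_x)$, the vertices of the simplex are $E_x$, and $t(P)=1-\max_xp_x$. A function on the simplex is extended to $[0,\infty)^{\mathcal X}$ by homogeneity of degree one. The ordered entries of a vector are $v_{(1)}\ge v_{(2)}\ge\cdots$. Distributions on $\mathcal Y$ are written $S$, and
$$a(S)=\big(D(S\|W_x)\big)_{x\in\mathcal X}.$$
Exponentials and logarithms of vectors act entrywise. The positive constants $c$ and $K$ do not depend on $n$ and may change between occurrences. A sequence has *rate* $R$ if it equals $e^{-nR+o(n)}$.

## II. Asymptotic Behaviour of Information Leakage

### A. Pointwise and Global Metrics

We use the framework of [1]. A pointwise metric is a function $f(P,Q)$ of the posterior and the prior. As $Q$ is fixed, we write $f(P)$, and we put $l_x=f(E_x)$. The leakage $L_n=f(\Pi_n)$ is compared with $I_X=l_X$ through their distribution functions:
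$$\mathcal D_n=\|F_{L_n}-F_{I_X}\|_1 .$$
Of the five axioms in [1], we need only two. Axiom A3 says that $f$ is quasi-convex. Axiom A5 says that each $E_x$ is a strict local maximum of $f$.

A global metric has the form
$$\mathcal L_n=g_2\big(\mathbb E\,h(\Pi_n)\big),\qquad h=g_1\circ f .$$
Here $h$ is finite and convex, and $g_1,g_2$ have positive derivatives. We put $\bar h=\sum_xq_xh(E_x)$ and $\mathcal L_\infty=g_2(\bar h)$.

Condition 1 of [1] asks that, near each $E_x$,
$$c_1\,t\log^{b_1}(1/t)\le l_x-f(P)\le c_2\,t\log^{b_2}(1/t),\qquad t=t(P).$$
Theorems 2 and 3 of [1] state that $\mathcal D_n$ and $\mathcal L_\infty-\mathcal L_n$ then have rate at least $C$, with equality if $c_1>0$.

### B. Truncated Chernoff Information

For an ordered pair $x\ne x'$ and $\rho>0$, define
$$\psi_{xx'}(\lambda)=-\log\sum_yW_x(y)^{1-\lambda}W_{x'}(y)^{\lambda},\qquad C_\rho=\min_{x\ne x'}\ \max_{0\le\lambda\le\min(\rho,1)}\psi_{xx'}(\lambda).$$
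The sum is over the common support of the two rows. The function $C_\rho$ is continuous and nondecreasing, and $C_1=C$. We assume $C<\infty$, since otherwise one output reveals $X$.

Now let the channel be positive. Then $\psi_{xx'}$ is strictly concave and vanishes at $0$ and $1$. Denote its maximiser by $\lambda=\lambda_{xx'}\in(0,1)$, and let $\sigma^2=-\psi_{xx'}''(\lambda)$. The pair is *critical* if $\psi_{xx'}(\lambda)=C$. Put
$$\rho^*=\min\{\rho:C_\rho=C\}.$$
Then $\rho^*<1$, and $\max(\lambda,1-\lambda)\le\rho^*$ for each critical pair.

The leading constants will be values of the functional
$$\mathcal K_n[\Phi]=\sum_{\{x,x'\}\text{ critical}}\frac{q_x^{1-\lambda}q_{x'}^{\lambda}}{\sqrt{2\pi}\,\sigma}\int e^{-\lambda s}\,\Phi(E_x+e^sE_{x'})\,\mu_n(ds).\tag{1}$$
The measure $\mu_n$ depends on the pair, through the group generated by the differences of the values of $\log(W_{x'}/W_x)$.

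- If this group is dense in $\mathbb R$, the pair is *non-lattice* and $\mu_n$ is Lebesgue measure.
- If it is $s_0\mathbb Z$, then $\mu_n$ puts mass $s_0$ at each point of $\log\frac{q_{x'}}{q_x}+n\log\frac{W_{x'}(y)}{W_x(y)}+s_0\mathbb Z$. This set does not depend on $y$.

## III. Pointwise Leakage

We first find the rate for general power behaviour at the vertices.

**Theorem 1.** *Let $f$ be bounded and satisfy A3. Let $0<\rho_1\le\rho_2$, and suppose that, as $P\to E_x$ for each $x$,*
$$t(P)^{\rho_2+o(1)}\le l_x-f(P)\le t(P)^{\rho_1+o(1)} .$$
*If $\rho_2\le1$, or if the channel is positive, then*
$$e^{-nC_{\rho_2}-o(n)}\le\mathcal D_n\le e^{-nC_{\rho_1}+o(n)} .$$

For $\rho_1=\rho_2=\rho$ the rate is therefore $C_\rho$. An example satisfying all five axioms is $f(P)=t(Q)^\rho-t(P)^\rho$.

On a positive channel, strict concavity gives $\psi_{xx'}(\rho\lambda)>\rho\,\psi_{xx'}(\lambda)$ for $\rho<1$, so $C_\rho>\rho C$. For $\rho>1$ we have $C_\rho=C<\rho C$. The rate $\rho C$ suggested in [1] is thus incorrect in both cases.

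Positivity cannot be dropped when $\rho>1$. On the Z-channel $W_1=(1,0)$, $W_2=(\frac12,\frac12)$, the same example has $\mathcal D_n\asymp2^{-n\rho}$, whereas $C=\log2$.

When $\rho>\rho^*$, we can also find the constant.

**Theorem 2.** *Let the channel be positive. Let $f$ be continuous, satisfy A5, and obey $|l_x-f(P)|\le K(1-p_x)^\rho$ for all $x$ and some $\rho>\rho^*$. Put $\Phi^l(P)=\mathbf 1\{f(P)\le l\}-\sum_xp_x\mathbf 1\{l_x\le l\}$. Then*
$$\mathcal D_n\sim\frac{e^{-nC}}{\sqrt n}\int_{\mathbb R}\big|\mathcal K_n[\Phi^l]\big|\,dl ,$$
*and the integral is bounded away from $0$ and $\infty$.*

Since $\rho^*<1$, Condition 1 implies this growth bound. In particular, the theorem applies to pointwise maximal leakage, $f(P)=\log\max_x(p_x/q_x)$.

## IV. Global Leakage

### A. Conditions on the Global Leakage Function

Define the *gap function* of the metric and its mean by
$$U(P)=\sum_xp_xh(E_x)-h(P),\qquad G_n=\mathbb E\,U(\Pi_n).$$
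Lemma 1 shows that $\mathcal L_\infty-\mathcal L_n\asymp G_n$. It also shows that
$$\mathcal L_\infty-\mathcal L_n\sim g_2'(\bar h)\,G_n\quad\text{whenever }G_n\to0.\tag{2}$$

For $\mathcal F\subseteq\mathcal X$ and $z\in\mathbb R^{\mathcal F}$, put $U_{\mathcal F}(z)=U\big(\sum_{x\in\mathcal F}e^{z_x}E_x\big)$. A finite set of nonzero linear forms cuts a vector space into open cones, called its *chambers*.

**Definition 1.** The metric is *regular* if each $U_{\mathcal F}$ either vanishes identically or has the form
$$U_{\mathcal F}(z)=e^{u(z)}\,(1+w(z))^b\,\theta(z).\tag{3}$$
Here $b\ge0$, and for some finite set $\mathcal H$ of nonzero linear forms:

1. the functions $u$ and $w\ge0$ are continuous, and linear on each closed chamber of $\mathcal H$;
2. $\theta(z_n)$ has a limit in $(0,\infty)$ whenever $\ell(z_n)$ converges in $[-\infty,\infty]$ for every $\ell\in\mathcal H$.

Passing to subsequences shows that $\theta$ is then bounded away from $0$ and $\infty$. Regularity does not involve the channel.

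Recall that a function is *semialgebraic* if its graph is a finite union of sets defined by finitely many real polynomial equations and inequalities.

**Proposition 1.** *Every metric with semialgebraic $h$ is regular, with $b=0$. Mutual information, and Sibson and Arimoto information of every order $\alpha\in(0,\infty]$, are also regular.*

The semialgebraic class contains maximal leakage, min-entropy leakage, and the total variation, $\chi^2$ and squared Hellinger metrics. It contains g-leakage with finitely many guesses, or with a continuous semialgebraic gain on a compact semialgebraic set of guesses.

### B. Composition Theorems for Global Leakage

Our first result needs neither regularity nor Condition 1.

**Theorem 3.** *For any global metric and any channel, put $M_n=\sup_SU(e^{-na(S)})$. Then, for all $n\ge1$,*
$$(n+1)^{-K}M_n\le\mathcal L_\infty-\mathcal L_n\le(n+1)^KM_n .$$
*If $\hat u(a)=\lim_n-\frac1n\log U(e^{-na})$ exists for every $a\in[0,\infty]^{\mathcal X}$, the rate is $\inf_S\hat u(a(S))$.*

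**Corollary 1.** *A global metric has rate $C$ on every channel if and only if both of the following hold:*

1. *for each $\rho<1$, the ratio $U(P)/t(P)^\rho$ is bounded off the vertices;*
2. *$h$ is not affine on any edge of the simplex.*

Axiom A5 implies the second condition, because an affine function cannot have strict local maxima at both ends of a segment. The hypothesis $c_1>0$ in [1, Th. 3] is therefore unnecessary.

**Remark 1.** A rate need not exist. Take $m=2$, $t_k=2^{-k!}$ and
$$U(v)=\sum_{k\ge1}\min\big(t_k^{1/2}v_1,\ t_k^{-1/2}v_2\big).$$
The function $h=f=U(Q)-U(P)$ is continuous and convex, and it satisfies all five axioms. On the Z-channel above with uniform prior, $G_n=\frac12U(1,2^{-n})$. This is of order $2^{-k!/2}$ at $n=k!$, and of order $2^{-(k+1)!/2}$ at $n=\frac12(k!+(k+1)!)$. Hence $-\frac1n\log G_n$ has both $C/2$ and $C$ as limit points.

We now define the three quantities that describe a regular metric.

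*The exponent.* Given $S$, let $\mathcal F=\{x:a_x(S)<\infty\}$ and restrict $a(S)$ to $\mathcal F$. With $u$ as in (3), put $J(S)=-u(-a(S))$. Put $J(S)=\infty$ if $U_{\mathcal F}\equiv0$. Define
$$R=\inf_SJ(S),$$
and call the minimisers *dominant*.

*The power of $n$.* Fix a dominant $S$ with support $\mathcal A$, and write $a=a(S)\in\mathbb R^{\mathcal F}$. Define
$$\mathbb V=\Big\{\xi\in\mathbb R^{\mathcal A}:\sum_y\xi_y=0\Big\},\qquad(T\xi)_x=\sum_{y\in\mathcal A}\xi_y\log\frac{W_x(y)}{S(y)}\quad(x\in\mathcal F).$$
Let $u^*(\xi)$ and $w^*(\xi)$ be the one-sided derivatives of $u$ and $w$ at $-a$ in the direction $T\xi$.

Partition $\mathbb V$ according to the signs ($-$, $0$ or $+$) of $\ell(T\xi)$, over all $\ell\in\mathcal H$ with $\ell(a)=0$. The parts are relatively open convex cones, which we call *cells*. A cell $\tau$ is *null* if $u^*$ vanishes on it. For a null cell whose span $\mathbb L$ has codimension $d$ in $\mathbb V$, put
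$$\beta(S,\tau)=b\gamma-\frac d2,\qquad\gamma=\begin{cases}1,&w(-a)>0,\\[2pt] \frac12,&w(-a)=0\text{ and }w^*>0\text{ on }\tau,\\[2pt]0,&\text{otherwise.}\end{cases}$$
Let $\beta$ be the largest of the numbers $\beta(S,\tau)$.

*The constant.* For $\eta\in\tau$ and $\zeta\in\mathbb L^\perp\subseteq\mathbb V$, put
$$\Psi(\eta,\zeta)=\lim_{n\to\infty}n^{-b\gamma}e^{nR}\,U_{\mathcal F}\big(\log Q-na+\sqrt n\,T\eta+T\zeta\big).\tag{4}$$
Let $\varphi$ be the centred Gaussian density on $\mathbb V$ with covariance $\operatorname{diag}(S)-SS^{\mathsf T}$.

Let $\Gamma$ be the closure of the orthogonal projection of $\mathbb V\cap\mathbb Z^{\mathcal A}$ onto $\mathbb L^\perp$. The vectors $n(S'-S)$, for types $S'$ of length $n$ on $\mathcal A$, project into a single coset of $\Gamma$. Let $\nu_n$ be the $\Gamma$-invariant measure on that coset, scaled so that the mass of a large ball in $\mathbb L^\perp$ is asymptotic to its volume. If $\Gamma=\mathbb L^\perp$, this is Lebesgue measure. A zero-dimensional space carries unit mass. Define
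$$\mathcal I_n[\Psi]=\int_\tau\int_{\mathbb L^\perp}\Psi(\eta,\zeta)\,\varphi(\eta)\,\nu_n(d\zeta)\,d\eta,\qquad\kappa_n=\sum_{(S,\tau):\ \beta(S,\tau)=\beta}\mathcal I_n[\Psi].\tag{5}$$

**Theorem 4.** *Let the metric be regular and the channel arbitrary. If $R=\infty$, then $G_n=0$ for all $n\ge1$. Otherwise there is a finite, nonzero number of dominant distributions, each has a null cell, the limits (4) exist, and*
$$G_n\sim\kappa_n\,n^\beta e^{-nR}.$$
*The sequence $\kappa_n$ is bounded away from $0$ and $\infty$. It is constant if $\Gamma=\mathbb L^\perp$ in each term of (5).*

By (2), this gives $\mathcal L_\infty-\mathcal L_n\sim g_2'(\bar h)\kappa_nn^\beta e^{-nR}$ whenever $R>0$.

On positive channels, a growth bound can replace regularity. Let $\bar U$ be the continuous extension of $U$ from the open simplex. It exists because a bounded convex function on the interior of a polytope extends continuously to the polytope [15, Th. 10.3]. For continuous $h$ we have $\bar U=U$.

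**Theorem 5.** *Let the channel be positive, and suppose that $U(P)\le Kt(P)^\rho$ for some $\rho>\rho^*$. Then*
$$\mathcal L_\infty-\mathcal L_n=\big(g_2'(\bar h)\,\mathcal K_n[\bar U]+o(1)\big)\frac{e^{-nC}}{\sqrt n}.$$
*The sequence $\mathcal K_n[\bar U]$ is bounded. It is bounded away from zero if $h$ is not affine on the edge of some critical pair, and in particular under A5.*

Every metric satisfying Condition 1 meets this growth bound. The threshold $\rho^*$ cannot be lowered, since Sibson information of order $\alpha<\rho^*$ has $U\asymp t^\alpha$ and rate $C_\alpha<C$.

### C. Global Leakage Examples

Table I lists the data in (3) for some common metrics. For mutual information, $w(z)=z_{(1)}-z_{(2)}$.

**Table I.** Exponents of some regular metrics.

| Metric | $u(z)$ | $b$ | $R$ |
|---|---|---|---|
| Mutual information | $z_{(2)}$ | 1 | $C$ |
| Sibson, Arimoto, $1<\alpha\le\infty$ | $z_{(2)}$ | 0 | $C$ |
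| Sibson, Arimoto, $0<\alpha<1$ | $(1-\alpha)z_{(1)}+\alpha z_{(2)}$ | 0 | $C_\alpha$ |
| Squared Hellinger | $\frac12(z_{(1)}+z_{(2)})$ | 0 | $C_{1/2}$ |
| g-leakage for a list of $k<m$ guesses | $z_{(k+1)}$ | 0 | $\min_S$ of the $(k+1)$th smallest $a_x(S)$ |

Here $C_{1/2}$ is the minimum Bhattacharyya distance between rows. For $\alpha<1$, Sibson and Arimoto information fit the framework with $h$ a negative multiple of a weighted $\ell_\alpha$ quasi-norm, and $g_2(s)=\frac\alpha{\alpha-1}\log(-s)$.

For these informations the integral (1) has a closed form in terms of the Beta function.

**Corollary 2.** *Let the channel be positive with non-lattice critical pairs, and let $\rho^*<\alpha\le\infty$. For Arimoto and Sibson information of order $\alpha$,*
$$\mathcal L_\infty-\mathcal L_n\sim\frac{e^{-nC}}{\sqrt{2\pi n}}\sum_{\{x,x'\}\text{ critical}}\frac{\tilde q_x^{\,1-\lambda}\tilde q_{x'}^{\,\lambda}}{\lambda(1-\lambda)\sigma}\;\mathrm B\Big(1-\frac\lambda\alpha,\ 1-\frac{1-\lambda}\alpha\Big).$$
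*Here $\tilde q_x=q_x$ for Arimoto information, and $\tilde q_x=q_x^{1/\alpha}/\sum_{x'}q_{x'}^{1/\alpha}$ for Sibson information.*

## V. Privacy and Hypothesis Testing

The Bayes error probability is $P_e^{(n)}=\mathbb E\,t(\Pi_n)$. Suppose that a positive channel has a single critical pair, which is non-lattice. Comparing $\alpha=1$ with $\alpha=\infty$ in Corollary 2 gives
$$\frac{H(X|Y^n)}{P_e^{(n)}}\longrightarrow\frac{\pi}{\sin\pi\lambda}.$$
At $\lambda=\frac12$ this is the constant found for Gaussian noise in [9]. Zeros change the answer. On the Z-channel above, $H(X|Y^n)\sim nq_22^{-n}\log2$, and the ratio grows linearly in $n$.

Next, allow the adversary a list of $m-1$ guesses. The probability of missing $X$ is $G_n$ for $U(v)=\min_xv_x$, and its exponent was found in [6]. Let the channel be positive. Suppose that $-\log\sum_y\prod_xW_x(y)^{\lambda_x}$ attains its maximum $R$ over probability vectors $(\lambda_x)$ at an interior point. Suppose also that, under $S\propto\prod_xW_x^{\lambda_x}$, the vector $(\log(W_x/W_m))_{x<m}$ has nonsingular covariance $\Sigma$.

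Then $S$ is the only dominant distribution, and $\sum_x\lambda_x(T\xi)_x=0$ for all $\xi$. The only null cell is therefore $\ker T$, which has codimension $m-1$. If $\Gamma=\mathbb L^\perp$, Theorem 4 gives
$$G_n\sim\frac{e^{-nR}}{(2\pi n)^{(m-1)/2}\sqrt{\det\Sigma}}\prod_x\frac{q_x^{\lambda_x}}{\lambda_x}.$$
We have used $\int e^{-\sum_x\lambda_xs_x}\min_xe^{s_x}\,ds_1\cdots ds_{m-1}=\prod_x\lambda_x^{-1}$, where $s_m=0$.

## VI. Discussion and Conclusions

The minimum Chernoff information governs exactly the metrics in Corollary 1. A metric that is steeper at the vertices can converge more slowly, and one that is flat along an edge can converge faster. Theorem 3 covers all these cases. Theorem 4 gives an asymptotic equivalent for every regular metric, and Remark 1 shows that some such restriction is needed.

Two limitations remain. All our results concern finite alphabets. Also, the pointwise constant in Theorem 2 is proved only for positive channels. For channels with zeros, we give the pointwise rate when $\rho\le1$, but not the constant.

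## VII. Proofs of the Main Results

### A. Notation

Let $v(y^n)=(q_xW_x^n(y^n))_x$. For any homogeneous function $\Phi$,
$$\mathbb E\,\Phi(\Pi_n)=\sum_{y^n}\Phi(v(y^n)).$$
For $0<\rho\le1$, let $J_\rho(S)$ be $1-\rho$ times the smallest entry of $a(S)$, plus $\rho$ times the second smallest.

Given $x\ne x'$, let $S_\lambda\propto W_x^{1-\lambda}W_{x'}^\lambda$ on the common support of the two rows. For $S$ supported there,
$$(1-\lambda)a_x(S)+\lambda a_{x'}(S)=D(S\|S_\lambda)+\psi_{xx'}(\lambda).\tag{6}$$
For a positive channel, $S_{xx'}$ denotes $S_\lambda$ at $\lambda=\lambda_{xx'}$.

When $Y^n$ is i.i.d. with law $S$, we write $\xi_n$ for its vector of letter counts minus $nS$.

### B. Auxiliary Lemmas

**Lemma 1.** *The function $U$ is nonnegative and nondecreasing in each coordinate. Each $U_{\mathcal F}$ either vanishes identically, or is positive with $\log U_{\mathcal F}$ 1-Lipschitz in the maximum norm. Moreover $\mathcal L_\infty-\mathcal L_n\asymp G_n$, and (2) holds.*

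*Proof.* Convexity of $h$ makes $U$ nonnegative and concave. A concave homogeneous function is superadditive, so $U(v+v')\ge U(v)$. Monotonicity and homogeneity give $U_{\mathcal F}(z)\le e^{\|z-z'\|_\infty}U_{\mathcal F}(z')$.

Since $\mathbb E\,\Pi_n=Q$, we have $\mathcal L_n=g_2(\bar h-G_n)$ and $0\le G_n\le U(Q)$. The quotient $(g_2(\bar h)-g_2(\bar h-s))/s$ is continuous and positive on $[0,U(Q)]$, with value $g_2'(\bar h)$ at zero. ∎

**Lemma 2.** *For any nonnegative, homogeneous, nondecreasing $U$, the mean $\mathbb E\,U(\Pi_n)$ is within a factor $(n+1)^K$ of $\sup_SU(e^{-na(S)})$. For $0<\rho\le1$, we have $\min_SJ_\rho(S)=C_\rho$, and $\mathbb E\,t(\Pi_n)^\rho$ has rate $C_\rho$.*

*Proof.* There are at most $(n+1)^{|\mathcal Y|}$ types. The class of type $S$ has $W_x^n$-probability $c_Se^{-na_x(S)}$, where $c_S\in[(n+1)^{-|\mathcal Y|},1]$ does not depend on $x$ [16, Sec. 11.1]. This class contributes $c_SU\big((q_xe^{-na_x(S)})_x\big)$, which gives the upper bound.

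Any $S$ can be rounded to a type $S'$ without enlarging its support, with each entry changing by at most $1/n$. Then $na_x(S')\le na_x(S)+K\log(n+1)$ for all $x$. Monotonicity gives the lower bound.

Apply this to $v_{(1)}^{1-\rho}v_{(2)}^\rho$, which is comparable to $t^\rho$ on the simplex. The resulting rate is $\min J_\rho$. Now
$$J_\rho(S)=\min_{x\ne x'}\ \max_{0\le\lambda\le\rho}\big[(1-\lambda)a_x(S)+\lambda a_{x'}(S)\big].$$
For each pair, the bracket is convex in $S$ and affine in $\lambda$. The minimax theorem and (6) give $\min J_\rho=C_\rho$. ∎

**Lemma 3.** *Let the channel be positive. For a critical pair, $a(S_{xx'})$ equals $C$ at $x$ and $x'$, and exceeds $C$ elsewhere. If $\rho^*<\rho\le1$, these distributions are the only minimisers of $J_\rho$.*

*Proof.* We have $a_{x'}(S_\lambda)-a_x(S_\lambda)=\psi_{xx'}'(\lambda)$. By (6), both entries equal $C$ at $S_{xx'}$. Conversely, if $a_x(S)\le C$ and $a_{x'}(S)\le C$, then (6) forces the pair to be critical and $S=S_{xx'}$.

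In that case the vectors $r_x=\log(W_x/S)+C\mathbf 1$ satisfy $(1-\lambda)r_x+\lambda r_{x'}=0$. They are nonzero because $C>0$. Three nonzero vectors cannot be pairwise negative multiples of one another, so no third entry of $a(S)$ is at most $C$.

Finally, $J_\rho\ge J_{\rho^*}\ge C$. The first inequality is strict unless the two smallest entries of $a(S)$ coincide. Thus $J_\rho(S)=C$ forces both to equal $C$. ∎

The next lemma is the analytic core of the paper. It uses the notation of (5), for any distribution $S$ and any relatively open convex cone $\tau\subseteq\mathbb V$. Write $\xi=\sqrt n\,\eta+\zeta$, with $\eta\in\mathbb L$ and $\zeta\in\mathbb L^\perp$.

**Lemma 4.** *Let $0<\delta<\frac12\min_{y\in\mathcal A}S(y)$. Suppose that functions $\Psi_n$ satisfy*
$$|\Psi_n(\xi)|\le K\big(1+|\xi|/\sqrt n\big)^Ke^{-c\operatorname{dist}(\xi,\tau)}\qquad(|\xi|\le\delta n).\tag{7}$$
*Suppose also that $\Psi_n(\sqrt n\,\eta+\zeta)$ converges locally uniformly on $\tau\times\mathbb L^\perp$ to a continuous function $\Psi$. Then $\mathcal I_n[\Psi]$ is bounded, and*
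$$n^{d/2}\,\mathbb E_S\big[\Psi_n(\xi_n);\,|\xi_n|\le\delta n\big]=\mathcal I_n[\Psi]+o(1).$$

*Proof.* Let $k=\dim\mathbb V$. The vector $\xi_n$ lies in a coset $\xi_n^0+\Lambda$ of the lattice $\Lambda=\mathbb V\cap\mathbb Z^{\mathcal A}$, whose covolume we call $c_0$. On this coset, Stirling's formula gives, uniformly,
$$\begin{aligned}\Pr\{\xi_n=\xi\}&\le Kn^{-k/2}e^{-c|\xi|^2/n}&&\text{for }|\xi|\le\delta n,\\ \Pr\{\xi_n=\xi\}&\sim c_0n^{-k/2}\varphi(\xi/\sqrt n)&&\text{for }|\xi|=O(\sqrt n).\end{aligned}\tag{8}$$

*Tails.* Let $B_N$ be the compact set of $(\eta,\zeta)\in\tau\times\mathbb L^\perp$ with $|\eta|,|\zeta|\le N$ and $\operatorname{dist}(\eta,\mathbb L\setminus\tau)\ge1/N$. By (7) and (8), a point $\xi$ contributes at most
$$Kn^{-(k-d)/2}\exp\big(-c\,[\,|\eta|+|\zeta|+\sqrt n\operatorname{dist}(\eta,\tau)\,]\big).$$
This bound changes by a bounded factor when $\xi$ moves a bounded distance. For large $N$ and $n$, the sum over points outside $B_N$ is therefore at most a constant times the corresponding integral outside $B_{N/2}$.

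Since $d\xi=n^{(k-d)/2}d\eta\,d\zeta$, that integral converges as $n\to\infty$ to the integral of $e^{-c(|\eta|+|\zeta|)}$ over $(\tau\times\mathbb L^\perp)\setminus B_{N/2}$. This tends to zero as $N\to\infty$.

The masses that $\nu_n$ gives to unit balls are uniformly bounded, and $|\Psi|\le K(1+|\eta|)^Ke^{-c|\zeta|}$. Hence $\mathcal I_n[\Psi]$ is bounded, and its tails are also uniformly small.

*Main term.* Insert a continuous cutoff that equals one on $B_N$ and vanishes outside $B_{2N}$. By (8), it suffices to prove that
$$c_0n^{-(k-d)/2}\sum_{\xi\in\xi_n^0+\Lambda}\Theta(\eta,\zeta)-\iint\Theta(\eta,\zeta)\,\nu_n(d\zeta)\,d\eta\longrightarrow0\tag{9}$$
for each continuous, compactly supported $\Theta$ on $\mathbb L\times\mathbb L^\perp$.

First let $\Theta=\chi(\eta)\phi(\zeta)$ with smooth factors. By Poisson summation, the first term of (9) is
$$\sum_{\omega\in\Lambda^*}\hat\chi(\sqrt n\,\omega_{\mathbb L})\,\hat\phi(\omega_{\mathbb L^\perp})\,e^{2\pi i\langle\omega,\xi_n^0\rangle},$$
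where $\Lambda^*$ is the dual lattice and subscripts denote projections. The terms with $\omega_{\mathbb L}\ne0$ have total $o(1)$, by dominated convergence.

The remaining frequencies form $\Lambda^*\cap\mathbb L^\perp$, which is the annihilator of $\Gamma$ in $\mathbb L^\perp$. By Poisson summation for $\Gamma$, their total is $\int\chi\,d\eta\int\phi\,d\nu_n$. This proves (9) for smooth products.

Both terms of (9) are positive functionals, and they are bounded uniformly in $n$ on each compact set. Uniform approximation by sums of products completes the proof. ∎

**Lemma 5.** *Let the channel be positive. If $\Phi$ is continuous and $|\Phi|\le Kt^\rho$ for some $\rho>\rho^*$, then $\mathcal K_n[\Phi]$ is bounded and*
$$\sqrt n\,e^{nC}\,\mathbb E\,\Phi(\Pi_n)=\mathcal K_n[\Phi]+o(1).$$

*Proof.* We may assume $\rho\le1$, so that $|\Phi(v)|\le Kv_{(1)}^{1-\rho}v_{(2)}^\rho$. A type $S$ then contributes at most $Ke^{-nJ_\rho(S)}$. By Lemma 3, the types outside small $\delta$-neighbourhoods of the critical distributions $S_{xx'}$ contribute $O(e^{-n(C+c)})$ in total. These neighbourhoods are disjoint.

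Consider the neighbourhood of $S=S_{xx'}$. The log-likelihood ratio of the pair has mean zero and variance $\sigma^2$ under $S$. Thus
$$s:=\log\frac{v_{x'}}{v_x}=\log\frac{q_{x'}}{q_x}+\sum_y\xi_y\log\frac{W_{x'}(y)}{W_x(y)} .$$
Since $v_x^{1-\lambda}v_{x'}^\lambda=q_x^{1-\lambda}q_{x'}^\lambda e^{-nC}S^n(y^n)$, the neighbourhood contributes
$$q_x^{1-\lambda}q_{x'}^\lambda e^{-nC}\,\mathbb E_S\big[e^{-\lambda s}\Phi(E_x+e^sE_{x'}+r);\,|\xi_n|\le\delta n\big].$$
Here $r$ collects the other coordinates, and Lemma 3 gives $|r|\le Ke^{-cn}\min(1,e^s)$. As $\rho>\max(\lambda,1-\lambda)$, the integrand is at most $Ke^{-c|s|}$ in absolute value.

Apply Lemma 4 with $\tau=\mathbb L$ the hyperplane on which $s=\log(q_{x'}/q_x)$, so that $d=1$. In the coordinate $s$, the measure $(\int_{\mathbb L}\varphi)\,\nu_n$ is $\mu_n/(\sqrt{2\pi}\,\sigma)$. Summing over critical pairs gives (1). ∎

### C. Pointwise Leakage Proofs

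We have $\mathbb E[\phi(I_X)-\phi(L_n)]=\int\phi'\,(F_{L_n}-F_{I_X})$ for Lipschitz $\phi$. Hence
$$\mathcal D_n=\sup_{\phi\text{ 1-Lipschitz}}\mathbb E\,\Phi_\phi(\Pi_n),\qquad\Phi_\phi(P)=\sum_xp_x\phi(l_x)-\phi(f(P)).\tag{10}$$
For each such $\phi$, we have $|\Phi_\phi(P)|\le\sum_xp_x|l_x-f(P)|$. We will use the test function $\phi_0(l)=-\min_x|l-l_x|$, for which $\Phi_{\phi_0}\ge0$.

#### 1) Proof of Theorem 1

For each $\rho<\min(\rho_1,1)$ we have $|\Phi_\phi|\le Kt^\rho$. Lemma 2 and the continuity of $C_\rho$ give the upper bound.

Choose $\epsilon<\frac12$ so small that, whenever $1-p_x\le\epsilon$,
$$\Phi_{\phi_0}(P)=l_x-f(P)\ge t(P)^{\rho_2+1}.$$
Write $t_n=t(\Pi_n)$. It is either zero or at least $e^{-Kn}$, so the hypothesis and (10) give
$$\mathcal D_n\ge e^{-o(n)}\,\mathbb E[t_n^{\rho_2};\,t_n\le\epsilon].\tag{11}$$

Suppose first that $\rho_2\le1$. We must control the event $t_n>\epsilon$. Given $P$ with $t(P)>\epsilon$, let $\mathcal B=\{x:p_x\ge\epsilon/m\}$, so that $P(\mathcal B)\ge1-\epsilon$. Then
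$$P'=\epsilon^{-1}\big(P-(1-\epsilon)P(\cdot\,|\mathcal B)\big)$$
is a probability vector with $p'_x\le p_x<1-\epsilon$ on $\mathcal B$. Moreover,
$$P=\sum_{x\in\mathcal B}P(x|\mathcal B)\,\big[(1-\epsilon)E_x+\epsilon P'\big].$$
The $x$th bracket has $x$th coordinate between $1-\epsilon$ and $1-\epsilon^2$. By A3, $f(P)\le l^*-c$, where $l^*=\max_{x\in\mathcal B}l_x$ and $c=\epsilon^{2\rho_2+2}$.

Take $\phi(l)=e^{Nl}$, which is Lipschitz on the range of $f$. For a large fixed $N$ and $t(P)>\epsilon$,
$$\Phi_\phi(P)\ge e^{Nl^*}\big(\epsilon/m-e^{-Nc}\big)\ge c'>0.$$
When $1-p_x\le\epsilon$, we have $f(P)\le l_x$, so $\Phi_\phi(P)\ge-Kt(P)$. By (10),
$$\Pr\{t_n>\epsilon\}\le K\big(\mathcal D_n+\mathbb E[t_n;\,t_n\le\epsilon]\big).$$
Combining this with (11) and $t_n\le t_n^{\rho_2}$ gives $\mathbb E\,t_n^{\rho_2}\le e^{o(n)}\mathcal D_n$. Lemma 2 gives the lower bound.

Now suppose that $\rho_2>1$ and that the channel is positive. Take a critical pair, and take $S$ close to $S_{xx'}$ with $a_x(S)<a_{x'}(S)$. By Lemma 3, these are the two smallest entries of $a(S)$. A sequence of types tending to $S$ shows that the expectation in (11) is at least
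$$\exp\big(-n\,[\,a_x(S)+\rho_2(a_{x'}(S)-a_x(S))\,]-o(n)\big).$$
Letting $S\to S_{xx'}$ gives the lower bound $e^{-nC-o(n)}$. ∎

#### 2) Proof of Theorem 2

Assume $\rho\le1$, and fix $\rho'\in(\rho^*,\rho)$. The functions $\Phi_\phi$ in (10) are equicontinuous and bounded by $Kt^\rho$, so the family has a finite $\epsilon$-net in the supremum norm. Two members within distance $\epsilon$ differ by at most $K\epsilon^{1-\rho'/\rho}t^{\rho'}$.

Applying Lemma 5 to the net and to $t^{\rho'}$ shows that its conclusion is uniform in $\phi$. Therefore
$$\sqrt n\,e^{nC}\mathcal D_n=\sup_\phi\mathcal K_n[\Phi_\phi]+o(1),$$
and the supremum is bounded in $n$.

Now $\Phi_\phi=\int\phi'(l)\,\Phi^l\,dl$ and $\int|\Phi^l|\,dl\le Kt^\rho$. By Fubini's theorem, the supremum equals $\int|\mathcal K_n[\Phi^l]|\,dl$.

Finally, $\Phi_{\phi_0}$ is continuous and nonnegative, and A5 makes it positive on a punctured neighbourhood of each vertex. Hence $\mathcal K_n[\Phi_{\phi_0}]$ is bounded away from zero. ∎

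### D. Global Leakage Proofs

#### 1) Proof of Theorem 3 and Corollary 1

The two-sided bound follows from Lemmas 1 and 2. If $U_{\mathcal F}\not\equiv0$, the functions $a\mapsto-\frac1n\log U_{\mathcal F}(-na)$ are 1-Lipschitz. Their pointwise convergence is therefore uniform on bounded sets. The finite entries of $a(S)$ are bounded, so the limit commutes with the supremum over $S$. This proves the theorem.

For the corollary, its second condition says that $U(E_x+E_{x'})>0$ for all pairs. Since
$$U(v)\ge U(E_x+E_{x'})\min(v_x,v_{x'}),$$
the two conditions give $ct\le U\le K_\rho t^\rho$ for all $\rho<1$. By Lemma 2, the rate is $C$.

Suppose that $h$ is affine on an edge. A channel that confuses only the two endpoints of that edge has $G_n=0$ and $C<\infty$.

Suppose instead that the first condition fails. As $U$ is bounded on the simplex, there are $\rho<1$, a vertex $E_x$ and points $P_k\to E_x$ with $U(P_k)\ge t(P_k)^\rho>0$. Take $\mathcal Y=\mathcal X$ and $W_{x'}=\frac12(E_{x'}+E_x)$ for all $x'$, so that $C=\log2$. For $n=\lfloor\log_2(1/t(P_k))\rfloor$, the output $(x,\dots,x)$ has $v\ge(\min_{x'}q_{x'})P_k$ entrywise. Hence $G_n\ge c\,2^{-n\rho}$ for infinitely many $n$, and the rate is not $C$. ∎

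#### 2) Proof of Theorem 4

If $R=\infty$, then $U(v(y^n))=0$ for every $y^n$. Assume $R<\infty$. From (3), $u(z)=\lim\frac1n\log U_{\mathcal F}(nz)$, so $u(z+s\mathbf 1)=u(z)+s$.

*Step 1: reduction to dominant distributions.* Fix a support $\mathcal A$ whose set $\mathcal F$ has $U_{\mathcal F}\not\equiv0$. For $S$ with this support,
$$J(S)=-H(S)-u\Big(\sum_{y\in\mathcal A}S(y)\big(\log W_x(y)\big)_{x\in\mathcal F}\Big).$$
The right side is continuous on the closed simplex over $\mathcal A$. Its minimisers lie in the relative interior, because $u$ is Lipschitz and the entropy has infinite inward slope at the boundary. It is strictly convex on the preimage of each closed chamber, so it has finitely many minimisers.

Thus $R$ is attained, at finitely many points. For small $\delta$, we have $J\ge R+c$ at every distribution that is not within $\delta$ of a dominant one with the same support. A type $S$ contributes at most $U(e^{-na(S)})\le Kn^be^{-nJ(S)}$, so these types are negligible.

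Near a dominant $S$, the identity $\log\big(W_x^n(y^n)/S^n(y^n)\big)=-na_x+(T\xi_n)_x$ shows that the contribution is
$$\mathbb E_S\big[U_{\mathcal F}(\log Q-na+T\xi_n);\,|\xi_n|\le\delta n\big].\tag{12}$$

*Step 2: domination.* The functions $u^*$ and $w^*$ are linear on each closed cell. For small $\delta$ and $|\xi|\le\delta n$,
$$u(-na+T\xi)=-nR+u^*(\xi),\qquad w(-na+T\xi)=nw(-a)+w^*(\xi).\tag{13}$$
We also have $a(S+\xi)=a-T\xi+D(S+\xi\|S)\mathbf 1$. Hence $J(S+\xi)=R-u^*(\xi)+O(|\xi|^2)$, and minimality gives $u^*\le0$.

On each cell, $u^*$ is therefore either zero or strictly negative. Its zero set $\mathcal Z$ contains the origin and is the union of the null cells. Write a point of a closed cell as a nonnegative combination of finitely many generators, and delete the generators on which $u^*<0$. This gives
$$u^*(\xi)\le-c\operatorname{dist}(\xi,\mathcal Z).$$

Call a null cell *maximal* if it is not in the closure of another. Assign each $\xi$ to a nearest maximal null cell, breaking ties in a fixed order. For a maximal null cell $\tau$, put
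$$\Psi_n(\xi)=n^{-b\gamma}e^{nR}\,U_{\mathcal F}(\log Q-na+T\xi)\,\mathbf 1\{\xi\text{ is assigned to }\tau\}.$$

The functions $u$, $w$ and $w^*$ are Lipschitz. If $w(-a)=0$, then $w^*\ge0$, so $w^*$ is either positive or identically zero on $\tau$. In each of the three cases defining $\gamma$, (13) gives
$$1+w(\log Q-na+T\xi)\le Kn^\gamma\big(1+|\xi|/\sqrt n\big)\big(1+\operatorname{dist}(\xi,\tau)\big).$$
For $\xi$ assigned to $\tau$, we have $\operatorname{dist}(\xi,\mathcal Z)=\operatorname{dist}(\xi,\tau)$. Since $\theta$ is bounded, $\Psi_n$ satisfies (7).

*Step 3: convergence.* Let $(\eta_n,\zeta_n)\to(\eta,\zeta)$ in $\tau\times\mathbb L^\perp$. The point $\eta$ has positive distance from every other maximal null cell. Hence $\sqrt n\,\eta_n+\zeta_n$ is eventually assigned to $\tau$. Put
$$z_n'=-na+\sqrt n\,T\eta_n,\qquad z_n''=\log Q+T\zeta_n,\qquad z_n=z_n'+z_n''.$$
Each $\ell\in\mathcal H$ either vanishes at $a$ and on $T\mathbb L$, or satisfies $\ell(z_n')\to\pm\infty$. So every $\ell(z_n)$ converges in $[-\infty,\infty]$, and $\theta(z_n)$ has a positive finite limit.

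For large $n$, the points $z_n'$ all have the same sign pattern under $\mathcal H$, and adding $z_n''$ changes none of the nonzero signs. Consequently $u(z_n)-u(z_n')$ and $w(z_n)-w(z_n')$ are fixed continuous functions of $z_n''$, namely the directional derivatives at any point with that sign pattern. Both differences therefore converge.

By (13), $u(z_n')=-nR$ and $w(z_n')=nw(-a)+\sqrt n\,w^*(\eta_n)$. Thus $u(z_n)+nR$ converges, and $n^{-\gamma}(1+w(z_n))$ has a positive finite limit.

It follows that $\Psi_n(\sqrt n\,\eta_n+\zeta_n)$ has a positive finite limit along every such sequence. Interleaving two sequences shows that this limit depends only on $(\eta,\zeta)$. The limit (4) therefore exists, is positive and continuous, and is attained locally uniformly. Apart from the assignment, this argument applies to every null cell.

*Step 4: summation.* By Lemma 4, the expression (12) equals
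$$e^{-nR}\sum_{\tau\text{ maximal}}n^{\beta(S,\tau)}\big(\mathcal I_n[\Psi]+o(1)\big).$$
A null cell in the boundary of another has larger $d$ and no larger $\gamma$. Thus only maximal cells occur in (5).

Each $\mathcal I_n[\Psi]$ is bounded above, by Lemma 4. It is bounded away from zero, because $\Psi$ is positive and continuous, and $\nu_n$ gives a fixed large ball a mass bounded away from zero. Summing over dominant distributions proves the theorem. ∎

#### 3) Proof of Proposition 1

Let $h$ be semialgebraic, and suppose that $U_{\mathcal F}\not\equiv0$. The graph of a semialgebraic function has empty interior, so it lies in the zero set of a nonzero polynomial. Hence
$$\sum_jc_j\,e^{\langle\mu_j,z\rangle}U_{\mathcal F}(z)^{k_j}=0\quad\text{for all }z,\tag{14}$$
where the $c_j$ are nonzero and the pairs $(\mu_j,k_j)$ are distinct.

Let $\mathcal M$ be the set of forms $\langle\mu_i-\mu_j,\cdot\rangle/(k_j-k_i)$ with $k_i\ne k_j$. It is nonempty, since distinct exponentials are linearly independent. Let $\mathcal H$ consist of the nonzero differences of members of $\mathcal M$, together with the forms $\langle\mu_i-\mu_j,\cdot\rangle$ for $i\ne j$ with $k_i=k_j$.

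*Step 1: the function $\min_{\ell\in\mathcal M}|\log U_{\mathcal F}-\ell|$ is bounded.* Suppose that it tends to infinity along $z_n$. By Lemma 1 and the Arzelà–Ascoli theorem, we may assume that $U_{\mathcal F}(z_n+\zeta)/U_{\mathcal F}(z_n)$ has a positive limit for every $\zeta$. We may also assume that the numbers $e^{\langle\mu_j,z_n\rangle}U_{\mathcal F}(z_n)^{k_j}$, divided by their maximum, converge to limits $\epsilon_j$.

By the choice of $z_n$, all indices with $\epsilon_j>0$ share one value of $k_j$. Passing to the limit in (14) at $z_n+\zeta$ gives $\sum_jc_j\epsilon_je^{\langle\mu_j,\zeta\rangle}=0$ for all $\zeta$. This contradicts linear independence. Call the bound $K_0$.

*Step 2: construction of $u$.* In a chamber $\Omega$, consider the convex set on which $|\ell|>2K_0$ for all $\ell\in\mathcal H$. At each of its points, exactly one member of $\mathcal M$ is within $K_0$ of $\log U_{\mathcal F}$. By connectedness, this is the same form $\ell_\Omega$ throughout.

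A fixed translation carries $\bar\Omega$ into this set. By Lemma 1, $\log U_{\mathcal F}-\ell_\Omega$ is bounded on $\bar\Omega$. Two such forms agree on the intersection of their closed chambers, since their difference is linear and bounded on that cone. They therefore define a continuous function $u$. With $\theta=U_{\mathcal F}e^{-u}$, the function $\log\theta$ is bounded and Lipschitz.

*Step 3: convergence of $\theta$.* Fix limits in $[-\infty,\infty]$ for the forms in $\mathcal H$, and call a sequence *admissible* if it has these limits. Let $I(\zeta)$ be the set of limits of $\theta(z_n+\zeta)$ over admissible sequences. Points chosen on the segments between two admissible sequences again form an admissible sequence. By the intermediate value theorem, $I(\zeta)$ is an interval.

Let $\theta(z_n+\zeta)\to\theta_\infty$ along an admissible sequence. Pass to a subsequence on which $u(z_n+\zeta)=\ell_0(z_n+\zeta)$ for one $\ell_0\in\mathcal M$. The differences of the forms $\langle\mu_j,\cdot\rangle+k_j\ell_0$ are zero or multiples of members of $\mathcal H$. So the numbers $e^{\langle\mu_j,z_n\rangle+k_j\ell_0(z_n)}$, divided by their maximum, have limits $\epsilon_j(\ell_0)$ that depend only on $\ell_0$ and the fixed limits.

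By (14), the number $\theta_\infty e^{\ell_0(\zeta)}$ is a root of the polynomial
$$y\longmapsto\sum_jc_j\,\epsilon_j(\ell_0)\,e^{\langle\mu_j,\zeta\rangle}y^{k_j}.$$
For almost every $\zeta$, none of these finitely many polynomials is zero. Then the interval $I(\zeta)$ has finitely many points, hence only one. Thus, along any admissible sequence, $\theta(z_n+\zeta)$ converges for almost every $\zeta$. The Lipschitz bound gives convergence at $\zeta=0$. This proves regularity with $b=0$.

*Shannon, Sibson and Arimoto information.* For mutual information, $U$ is the entropy. For order $\alpha\ne1$,
$$U(v)=\Big|\sum_xc_xv_x-\|(c_xv_x)_x\|_\alpha\Big|$$
with positive weights $c_x$. The case $\alpha=\infty$ is semialgebraic, so assume $\alpha<\infty$. Let $|\mathcal F|\ge2$, let $\mathcal H$ consist of the forms $z_x-z_{x'}$, and take $u$, $w$ and $b$ from Table I.

Along a sequence on which these forms converge, the vector $v/v_{(1)}$ converges, where $v=e^z$. So do the ratios $s_x=v_x/v_{(2)}$. If $v_{(2)}/v_{(1)}$ has a positive limit, then $\theta$ has a positive limit by continuity of $U$.

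Otherwise the largest coordinate is eventually a fixed $x_0$. A first-order expansion shows that $\theta$ tends to the limit of
$$\sum_{x\ne x_0}s_x,\qquad\sum_{x\ne x_0}c_xs_x,\qquad\text{or}\qquad\alpha^{-1}c_{x_0}^{1-\alpha}\sum_{x\ne x_0}(c_xs_x)^\alpha,$$
for $\alpha=1$, $\alpha>1$ and $\alpha<1$ respectively. Each limit is positive and finite, because $\max_{x\ne x_0}s_x=1$. ∎

#### 4) Proof of Theorem 5 and Corollary 2

On a positive channel, $\Pi_n$ lies in the open simplex, so $G_n=\mathbb E\,\bar U(\Pi_n)$. Lemma 5 and (2) give the formula. Concavity gives $\bar U\ge U$. If $h$ is not affine on a critical edge, then $\bar U$ is positive throughout the interior of that edge, and $\mathcal K_n[\bar U]$ is bounded away from zero. This proves the theorem.

The Arimoto gap is the conditional entropy
$$H_\alpha(X|Y^n)=\frac{\alpha}{1-\alpha}\log\mathbb E\|\Pi_n\|_\alpha\sim\mathbb E\,\Phi_\alpha(\Pi_n),\qquad\Phi_\alpha(P)=\frac\alpha{\alpha-1}\big(1-\|P\|_\alpha\big).$$
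Here $\Phi_1$ is the entropy and $\Phi_\infty=t$. The Sibson gap is the same quantity for the prior $\tilde q$, since $\sum_xq_xW_x^n(y^n)^\alpha$ is a constant multiple of $\sum_x(\tilde q_xW_x^n(y^n))^\alpha$. Lemma 5 applies because $\alpha>\rho^*$.

Put $\phi(y)=\Phi_\alpha(E_x+yE_{x'})$. For finite $\alpha$,
$$-\phi''(y)=\alpha y^{\alpha-2}(1+y^\alpha)^{1/\alpha-2}.$$
Integrate by parts twice. The boundary terms vanish because $\alpha>\max(\lambda,1-\lambda)$, and we obtain
$$\int_0^\infty y^{-\lambda-1}\phi(y)\,dy=\frac{-1}{\lambda(1-\lambda)}\int_0^\infty y^{1-\lambda}\phi''(y)\,dy=\frac{\mathrm B\big(1-\frac\lambda\alpha,\,1-\frac{1-\lambda}\alpha\big)}{\lambda(1-\lambda)} .$$
The last step substitutes $y^\alpha$ for the variable of integration. For $\alpha=\infty$ we have $\phi(y)=\min(1,y)$, and the integral is $1/(\lambda(1-\lambda))$. Substitution in (1) proves the corollary. ∎
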